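\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The phase diagram of self-propelled Cucker--Smale models:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary states of the spatially homogeneous noisy Cucker--Smale equation with a general self-propulsion law, in any dimension. We characterize the laws for which the polarized state is always unique up to rotation, those for which its speed decreases with the noise, and those for which its speed increases with the strength of self-propulsion. The quartic potential of Barbaro, Ca\~nizo, Carrillo and Degond has all three properties. For this potential the critical noise is an increasing concave function of the self-propulsion strength and solves an explicit differential equation. This establishes the phase transition driven by self-propulsion which they observed numerically, and gives optimal bounds on the speed of the flock.
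\end{abstract}

\tableofcontents

\section{Introduction}

Whether a large group of moving individuals finds a common direction depends on three effects: imitation of the others, random errors, and the tendency of each individual to keep its own cruise speed. A phase diagram should say for which intensities of these effects the group is ordered, and how the degree of order responds when they change. It is natural to expect that noise weakens the order and that a tighter control of the speed strengthens it. We will see that both expectations can fail, and we will determine exactly when they hold.

In the Vicsek model \cite{Vicsek} the speed is fixed, and the phase diagram of the homogeneous kinetic equation is known from \cite{FL,DFL}. In the Cucker--Smale model \cite{CS} the speed is free. Adding noise and self-propulsion to the latter leads, in the spatially homogeneous case, to
\begin{equation}\label{pde}
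\partial_t f=\nabla_v\cdot\big(\alpha\nabla\Phi(v) f+(v-u_f)f+D\nabla_v f\big),
\qquad u_f=\int_{\R^N}vf\,dv .
\end{equation}
Here $f(t,\cdot)$ is a probability density on $\R^N$, $D>0$ is the noise, and $\alpha>0$ is the strength of a radial self-propulsion potential $\Phi$. The most studied choice is the quartic $\Phi=(|v|^2-1)^2/4$. For it, weak self-propulsion was treated in \cite{BD}, and the passage to the Vicsek model as $\alpha\to\infty$ in \cite{BC13}. Several other laws are in common use for active particles \cite{Rom}.

For the quartic potential, Barbaro, Ca\~nizo, Carrillo and Degond \cite[Theorem 2.1]{BCCD} proved that polarized stationary states exist for small $D$ and do not exist for large $D$. Li \cite{Li} closed the gap between these regimes. There is a single critical noise $D_c\in(\frac1{N+2},\frac1N)$, and below it the polarized state is unique up to rotation, with a speed that vanishes like $\sqrt{D_c-D}$. Convergence to equilibrium is studied in \cite{Li} and by Surin \cite{Surin}. Fluid limits for a class of potentials containing the quartic are derived in \cite{BC20}.

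The computations in \cite{BCCD} show more than these results explain. The bifurcation curves decrease in $D$, and they approach a limiting curve as $\alpha$ grows. They also show a second transition, from disorder to order as $\alpha$ increases at fixed $D$. Making that transition explicit is left open in \cite[Section 3.2]{BCCD}.

More is known on the line, starting with Dawson \cite{Dawson} and Tugaut \cite{Tugaut}. Alecio \cite{Alecio} proved that a symmetric bistable potential has at most one pair of polarized states. Under further assumptions he showed that the critical noise is unique and increases with the strength of \emph{alignment}. In our variables this says that $D_c(\alpha)/\alpha$ decreases, which does not decide whether $D_c(\alpha)$ increases. Hu and Liu \cite{HL} develop a local bifurcation theory in $\R^N$, which excludes radial potentials when $N\ge2$. Their paper also contains a monotonicity inequality for a moment with respect to the temperature.

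In this work we treat general self-propulsion laws in every dimension. We give three differential inequalities on the law. They are necessary and sufficient, respectively, for uniqueness of the speed of the flock, for its monotonicity in $D$, and for its monotonicity in $\alpha$, each property being required for all values of the parameters. For the quartic potential we deduce the observations of \cite{BCCD} listed above. We also locate the critical value of $\alpha$, exactly through a differential equation, and in closed form up to a factor $\sqrt{1+2/N}$.

Some of our tools are known. The integration by parts in \eqref{ibp} is from \cite{BCCD}, and Lemma \ref{one} is the uniqueness argument of \cite{Tugaut,Li,Alecio} adapted to radial potentials. Burgers-type equations have long been used for mean-field models, see \cite{BZ}. Our third condition is the hypothesis of the GHS inequality for continuous scalar spins \cite{EMN,EN}, and for $N=1$ the inequality \eqref{ppos} is the one-site GHS inequality. The main new steps are Propositions \ref{monD} and \ref{mona}, the converse statements, and the analysis of the critical curve.

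Section \ref{S:main} states the results and proves those on general laws. Section \ref{S:quartic} is devoted to the quartic potential, and Section \ref{S:concl} lists what remains open. Appendix \ref{S:app} proves two classical auxiliary facts.

\section{Phase Diagram: Stationary States for General Self-Propulsion}\label{S:main}

Let $N\ge1$. We write $r=|v|$ and identify radial functions with their profiles. A potential $\Phi\in C^1(0,\infty)$ is \emph{admissible} if $\Phi'$ is bounded near $0$ and $\liminf_{r\to\infty}\Phi'(r)/r>0$. We normalize it by $\min_{r\ge0}\Phi=0$. Equation \eqref{pde} is the gradient flow of the free energy
\[
\mathcal F[f]=\int_{\R^N}\Big(\alpha\Phi+\tfrac12|v-u_f|^2+D\log f\Big)f\,dv .
\]
As in \cite{BCCD}, a stationary state is a positive probability density at which the dissipation of $\mathcal F$ vanishes. These are the densities
\[
f_{\bar u}(v)\propto\exp\Big(-\tfrac1D\big[\alpha\Phi(v)+\tfrac12|v-\bar u|^2\big]\Big)
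\]
whose mean is $\bar u$. Up to a rotation $\bar u=ue_1$ with $u\ge0$, and the condition on the mean reads
\[
H(u,\alpha,D):=\int_{\R^N}(v_1-u)f_{ue_1}\,dv=0 .
\]
The root $u=0$ gives the isotropic state. We call a positive root a \emph{flock speed}. Each flock speed corresponds to one sphere of polarized states.

By a \emph{friction law} we mean a function $\gamma\in C^2(0,\infty)$, constant on no interval, such that $r\gamma(r)$ is bounded near $0$, the limit $\gamma(\infty)\le+\infty$ exists, and $\gamma(r)<\gamma(\infty)$ for all $r$. Balancing the friction $-\gamma(|v|)v$ by a linear thrust at a \emph{cruise speed} $\ell>0$ gives the admissible potential
\begin{equation}\label{law}
\Phi'(r)=r\big(\gamma(r)-\gamma(\ell)\big).
\end{equation}
The quartic potential corresponds to $\gamma=r^2$ and $\ell=1$. The three conditions, each required on $(0,\infty)$, are
\[
\text{(A)}\quad\gamma'\ge0,\qquad\qquad
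\text{(B)}\quad(r^{N+1}\gamma')'\ge0,\qquad\qquad
\text{(C)}\quad(r^{2}\gamma')'\ge0 .
\]
They say that $\Phi'/r$, $\Delta\Phi$ and $\Phi''$, respectively, are nondecreasing in $r$. Under (A), condition (C) implies (B).

To describe the Vicsek limit, let $\Lambda(z)$ be the average of $e^{z\omega_1}$ over $\omega\in S^{N-1}$, so that $\Lambda=\cosh$ if $N=1$. The function $c=\Lambda'/\Lambda$ satisfies
\begin{equation}\label{cprop}
c(0)=0,\quad c'(0)=\tfrac1N,\qquad
0<c<1,\quad c'=1-c^2-\tfrac{N-1}{z}c>0,\quad c''<0\quad\text{on }(0,\infty),
\end{equation}
see Appendix \ref{S:app}. The Vicsek flock speed $u_\infty(D)$ is the largest root of $u=\ell c(\ell u/D)$. It is positive exactly when $D<\ell^2/N$. For $u>0$, the difference $\ell c(\ell u/D)-u$ has the sign of $u_\infty(D)-u$.

\begin{thm}[Phase Diagram for General Laws]\label{main}
Let $N\ge1$, let $\gamma$ be a friction law, and let $\Phi$ be given by \eqref{law}.
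\begin{enumerate}
\item There is at most one flock speed for every $\ell,\alpha,D>0$ if and only if {\rm(A)} holds.

In that case, for each $\ell$ there is an analytic function $D_c(\alpha)\in(0,\infty)$ such that a flock speed $u(\alpha,D)$ exists exactly when $D<D_c(\alpha)$. It is analytic there, and for some $C(\alpha)>0$,
\[
\lim_{D\to0}u(\alpha,D)=\ell,\qquad u(\alpha,D)^2\sim C(\alpha)\,(D_c(\alpha)-D)\quad\text{as }D\uparrow D_c(\alpha).
\]
Set $u(\alpha,D)=0$ for $D\ge D_c(\alpha)$. Then $u(\alpha,D)\to u_\infty(D)$ and $D_c(\alpha)\to\ell^2/N$ as $\alpha\to\infty$.

\item Under {\rm(A)}, the following are equivalent:
\begin{enumerate}
\item condition {\rm(B)} holds;
\item for all $\ell,\alpha$, the function $u(\alpha,\cdot)$ is strictly decreasing on $(0,D_c(\alpha))$;
\item for all $\ell,\alpha,D$, one has $u(\alpha,D)\le\ell$.
\end{enumerate}

\item Under {\rm(A)}, the following are equivalent, and they imply $D_c'(\alpha)>0$:
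\begin{enumerate}
\item condition {\rm(C)} holds;
\item for all $\ell,\alpha$ and $D<D_c(\alpha)$, one has $\partial_\alpha u(\alpha,D)>0$;
\item for all $\ell,\alpha,D$, one has $u(\alpha,D)\le u_\infty(D)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
All three conditions hold for $\gamma=r^p$ with $p>0$. They also hold for $\gamma=-1/r$, which gives the linear speed relaxation $\Phi=(r-\ell)^2/(2\ell)$. The energy depot law $\gamma=-1/(1+r^2)$ satisfies (A), satisfies (B) exactly when $N\ge2$, and violates (C). See \cite{Rom} for these models. Thus, for the depot law and suitable parameters, noise drives the flock above the cruise speed on the line, while this never happens in the plane or in space.
\end{remark}

For the model of \cite{BCCD} the description is more explicit. Put
\[
a(D)=\frac{(N+2)D-1}{1-ND},\qquad u_0(D)=\sqrt{\big(1-(N+2)D\big)_+}\,.
\]

\begin{thm}[Phase Transition Driven by Self-Propulsion]\label{quartic}
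Let $N\ge1$ and $\Phi=(|v|^2-1)^2/4$.
\begin{enumerate}
\item The critical noise is a bijection $D_c:(0,\infty)\to(\frac1{N+2},\frac1N)$ with $D_c'>0$ and $D_c''<0$. It is the only solution with values in this interval of
\begin{equation}\label{ode}
\frac{\alpha D_c'}{D_c}=\frac{\alpha-a(D_c)}{\alpha+a(D_c)},\qquad D_c(0+)=\frac1{N+2}.
\end{equation}
\item Polarized states exist for every $\alpha$ if $D\le\frac1{N+2}$, and for no $\alpha$ if $D\ge\frac1N$. For intermediate $D$ they exist exactly when $\alpha>\alpha_c(D):=D_c^{-1}(D)$, and
\begin{equation}\label{acbounds}
a(D)<\alpha_c(D)\le\sqrt{1+\tfrac2N}\;a(D).
\end{equation}
\item In the region $D<D_c(\alpha)$, the flock speed is strictly decreasing in $D$ and strictly increasing in $\alpha$, and
\[
u_0(D)<u(\alpha,D)<u_\infty(D).
\]
Both bounds are optimal: $u(\alpha,\cdot)$ converges uniformly to $u_0$ as $\alpha\to0$ and to $u_\infty$ as $\alpha\to\infty$.
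\end{enumerate}
\end{thm}

The last statement describes what can happen without (A). In particular, a single preferred speed does not guarantee a single critical noise.

\begin{prop}[Arbitrary Potentials]\label{general}
Let $N\ge1$.
\begin{enumerate}
\item If $\Phi$ is admissible and $\Phi'$ changes sign exactly $m<\infty$ times on $(0,\infty)$, then the maximum over $\alpha,D>0$ of the number of flock speeds is $m$.
\item For every $k\ge1$ there are $L>1$ and a smooth admissible $\Phi$, with $(r-1)\Phi'(r)>0$ for $0<r\ne1$, such that for $\alpha=1$ polarized states exist at $D=L,L^3,\dots,L^{2k+1}$ and do not exist at $D=L^2,L^4,\dots,L^{2k}$.
\end{enumerate}
\end{prop}

\subsection{The Number of Flock Speeds}\label{S:count}

Let $\Phi$ be admissible. It is eventually increasing and grows at least quadratically. Hence $(1+|\Phi'|)r^ke^{-\beta\Phi}$ is integrable on $(0,\infty)$ for all $k\ge0$ and $\beta>0$, which justifies the integrations by parts below. The first one gives
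\begin{equation}\label{ibp}
H=-\alpha\int_{\R^N}\partial_1\Phi\,f_{ue_1}\,dv=-\frac{\alpha u}{DZ}\,J,
\end{equation}
where, with $P=\alpha\Phi+r^2/2$ and $E(z)=\Lambda'(z)/z$,
\[
Z=\int_0^\infty r^{N-1}\Lambda\Big(\frac{ur}D\Big)e^{-P/D}dr,\qquad
J(u,\alpha,D)=\int_0^\infty\Phi'(r)\,r^NE\Big(\frac{ur}D\Big)e^{-P/D}dr .
\]
We have $E(z)=\sum_{k\ge0}b_kz^{2k}$ with all $b_k>0$, and $|E(z)|\le e^{|z|}$ for complex $z$. So $J$ is an analytic function of $(u^2,\alpha,D)\in\R\times(0,\infty)^2$.

\begin{lem}\label{one}
Suppose that $(r-\ell)\Phi'(r)>0$ for $0<r\neq\ell$. If $J(0,\alpha,D)\ge0$, then $J>0$ for all $u>0$, and $\partial J/\partial(u^2)>0$ at $u=0$. If $J(0,\alpha,D)<0$, then $J$ has exactly one positive root, and $\partial_uJ>0$ at that root.
\end{lem}

\begin{proof}
Write $J=\sum_kb_kM_k(u/D)^{2k}$ with $M_k=\int_0^\infty\Phi'r^{N+2k}e^{-P/D}dr$. Since $(r^2-\ell^2)\Phi'>0$ for $r\ne\ell$, the sequence $\ell^{-2k}M_k$ is strictly increasing. It tends to $+\infty$, because the contribution of $r<\ell$ stays bounded. If $M_0\ge0$, all later coefficients are therefore positive. If $M_0<0$, let $j$ be the first index with $M_j\ge0$. Termwise differentiation shows that $u^{-2j}J$ has a positive derivative on $(0,\infty)$, and this function goes from $-\infty$ to $+\infty$.
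\end{proof}

\begin{proof}[Proof of Proposition \ref{general}, part 1]
The upper bound is the classical variation diminishing argument \cite{Karlin}. If $0<h_0<\dots<h_m$ and $0<r_0<\dots<r_m$, the Cauchy--Binet formula and the positivity of generalized Vandermonde determinants give
\[
\det[E(h_ir_j)]=\sum_{k_0<\dots<k_m}b_{k_0}\cdots b_{k_m}\det[h_i^{2k_l}]\det[r_j^{2k_l}]>0 .
\]
Choose $0<r_0<\dots<r_{m-1}$ such that $\Phi'(r)\prod_{j<m}(r-r_j)\ge0$ for all $r$. Suppose that $Dh_0,\dots,Dh_m$ are flock speeds. View the determinant as a function $Q(r)$ of $r_m=r\in(0,\infty)$. Reordering the columns shows that $Q(r)$ has the sign of $\prod_{j<m}(r-r_j)$, so $\int_0^\infty\Phi'Q\,r^Ne^{-P/D}dr>0$. But $Q$ is a linear combination of the functions $E(h_ir)$, so this integral is zero, a contradiction.

For the lower bound take $\alpha=D$. By \eqref{ibp}, $H(u,D,D)$ has the sign of
\[
(2\pi D)^{-N/2}\int_{\R^N}e^{-|v-ue_1|^2/2D}\,\partial_1\big(e^{-\Phi}\big)\,dv .
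\]
The function $\partial_1e^{-\Phi}$ is integrable, and continuous away from $0$. For $u>0$ the expression thus tends to $-\Phi'(u)e^{-\Phi(u)}$ as $D\to0$. If $\Phi'$ has alternating signs at $m+1$ points, so does $H(\cdot,D,D)$ for small $D$, and there are at least $m$ flock speeds.
\end{proof}

The last paragraph also proves that (A) is necessary in part 1 of Theorem \ref{main}. If $\gamma'(\ell)<0$, then $\Phi'$ in \eqref{law} is positive just below $\ell$, negative just above $\ell$, and positive for large $r$. Hence there are at least two flock speeds when $\alpha=D$ is small.

\subsection{A Single Critical Noise}\label{S:crit}

We complete the proof of part 1 of Theorem \ref{main}. Assume (A). Then $\gamma$ is strictly increasing, $\Phi(\ell)=0$, and Lemma \ref{one} applies.

\paragraph{Uniqueness of the threshold.}
Let $\langle\cdot\rangle$ and $\Cov$ denote mean and covariance for the probability measure proportional to $r^{N-1}e^{-P/D}dr$. By Lemma \ref{one}, a flock speed exists exactly when
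\begin{equation}\label{chi}
\chi(\alpha,D):=\partial_uH(0,\alpha,D)=\frac{\langle r^2\rangle}{ND}-1=-\frac{\alpha}{DZ}J(0,\alpha,D)
\end{equation}
is positive. Integration by parts gives $\langle rP'\rangle=ND$ and $\langle r^3P'\rangle=(N+2)D\langle r^2\rangle$, so $\Cov(r^2,rP')=2D\langle r^2\rangle$. Since $\partial_D\langle r^2\rangle=D^{-2}\Cov(r^2,P)$, we obtain
\[
\partial_D\chi=\frac1{ND^3}\Cov\Big(r^2,\,P-\frac r2P'\Big),
\qquad\text{where}\quad\Big(P-\frac r2P'\Big)'=-\frac\alpha2r^2\gamma' .
\]
This is the covariance of a strictly increasing and a strictly decreasing function. Hence $\partial_D\chi<0$.

\paragraph{Existence of the threshold.}
As $D\to\infty$, the part $r>\ell$ of $J(0,\alpha,D)$ tends to $+\infty$ by monotone convergence, and the part $r<\ell$ stays bounded. As $D\to0$, the part $r>\ell$ is $O(e^{-P(\ell)/D})$. Since $P'(\ell)=\ell>0$, there is an $\varepsilon>0$ such that $P\le P(\ell)-\varepsilon$ on some interval in $(0,\ell)$, where $\Phi'<0$. So $J(0,\alpha,D)<0$ for small $D$.

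Thus $\chi(\alpha,\cdot)$ has exactly one zero $D_c(\alpha)$, and $\partial_DJ(0,\alpha,D_c)>0$. The implicit function theorem and Lemma \ref{one} show that $D_c$ and $u$ are analytic. In the variable $u^2$, they also show that $u^2$ extends analytically across $D_c$, where it vanishes with a negative $D$-derivative. This is the square root law. We record that
\begin{equation}\label{sign}
H(w,\alpha,D)\ \text{ has the sign of }\ u(\alpha,D)-w\qquad\text{for all }w,\alpha,D>0 .
\end{equation}

\paragraph{The limits $D\to0$ and $\alpha\to\infty$.}
Fix $w>0$ with $w\neq\ell$. The minimizers of $\alpha\Phi(v)+\frac12|v-we_1|^2$ form a compact set of points $re_1$, $r\ge0$. The derivative $\alpha\Phi'(r)+r-w$ is negative for $0<r\le\min(w,\ell)$ and positive for $r\ge\max(w,\ell)$, so these $r$ lie strictly between $w$ and $\ell$. As $D\to0$, the density $f_{we_1}$ and its first moment concentrate on this set. Hence $H(w,\alpha,D)$ has the sign of $\ell-w$ for small $D$, and $u(\alpha,D)\to\ell$ by \eqref{sign}.

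As $\alpha\to\infty$ with $D$ fixed, $\langle g\rangle\to g(\ell)$ for every continuous $g$ of at most exponential growth. Therefore
\[
H(w,\alpha,D)=\frac{\langle r\Lambda'(wr/D)\rangle}{\langle\Lambda(wr/D)\rangle}-w\longrightarrow\ell c(\ell w/D)-w,
\qquad\chi(\alpha,D)\longrightarrow\frac{\ell^2}{ND}-1 .
\]
Comparing signs gives $u(\alpha,D)\to u_\infty(D)$ and $D_c(\alpha)\to\ell^2/N$. This proves part 1.

\subsection{The Role of $D$: A Viscous Hamilton--Jacobi Equation}

We now view $-H$ as the radial derivative of a solution of a Hamilton--Jacobi equation with viscosity $D/2$. The point is that this equation preserves the radial monotonicity of the Laplacian.

\begin{prop}\label{monD}
Under {\rm(A)} and {\rm(B)}, the function $H(u,\alpha,D)$ is nonincreasing in $D$ for all $u,\alpha>0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} The function $\theta=r^{N+1}\gamma'$ is continuous, nonnegative and nondecreasing. Approximate it locally uniformly on $(0,\infty)$ by smooth nondecreasing functions $\theta_k$ that vanish near $0$ and are constant near infinity. Define $\Phi_k$ by \eqref{law} with $\gamma_k'=r^{-N-1}\theta_k$ and $\Phi_k(\ell)=0$. Then $\Phi_k\ge0$ and $\Phi_k\to\Phi$ on $(0,\infty)$. The corresponding functions $H$ converge by dominated convergence, so it suffices to treat $V=\alpha\Phi_k$.

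This function is smooth and radial on $\R^N$, and $(\Delta V)'=\alpha r^{-N}\theta_k'\ge0$. For large $|v|$ we have $\nabla V=\kappa v-\kappa'|v|^{-N}v$ with constants $\kappa,\kappa'\ge0$. Thus $V=\kappa|v|^2/2+G$, where all derivatives of $G$ of positive order are bounded.

\emph{Step 2: the equation.} Let $\xi$ be a standard Gaussian vector in $\R^N$, and set
\[
F(t,x)=-D\log\mathbb E\exp\big(-V(x+\sqrt{Dt}\,\xi)/D\big),\qquad0\le t\le1 .
\]
The function $F$ is radial in $x$, and we now write $r=|x|$. By the Hopf--Cole transformation and the definition of $H$,
\begin{equation}\label{HJ}
\partial_tF+\tfrac12|\nabla F|^2=\tfrac D2\Delta F,\qquad F(0,\cdot)=V,\qquad\partial_1F(1,ue_1)=-H(u,\alpha,D).
\end{equation}
Completing the square gives
\begin{equation}\label{square}
F=\frac{\kappa|x|^2}{2(1+\kappa t)}+\frac{ND}2\log(1+\kappa t)
-D\log\mathbb E\exp\Big(-\frac1DG\Big(\frac x{1+\kappa t}+\sqrt{\frac{Dt}{1+\kappa t}}\,\xi\Big)\Big).
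\end{equation}
Each $x$-derivative of positive order of the last term is a polynomial in averages, under a tilted probability measure, of products of derivatives of $G$. It is therefore bounded and continuous on $[0,1]\times\R^N$. In particular $\nabla F$ grows at most linearly and the higher $x$-derivatives of $F$ are bounded.

\emph{Step 3: $\Delta F$ is radially nondecreasing.} The function $w=\Delta F$ solves
\[
\partial_tw+\nabla F\cdot\nabla w+|\nabla^2F|^2=\tfrac D2\Delta w .
\]
With $g=F_r/r$ we have $w=F_{rr}+(N-1)g$, $|\nabla^2F|^2=F_{rr}^2+(N-1)g^2$ and $F_{rr}-g=rg_r$. Hence
\[
\partial_r|\nabla^2F|^2=2F_{rr}\big(w_r-(N-1)g_r\big)+2(N-1)gg_r=2F_{rr}w_r-2(N-1)rg_r^2 .
\]
Also $\nabla\partial_1F\cdot\nabla w=F_{rr}\partial_1w$, because $w$ is radial. Thus $p=\partial_1\Delta F$ satisfies
\[
\partial_tp+\nabla F\cdot\nabla p+3F_{rr}\,p-\tfrac D2\Delta p=2(N-1)x_1g_r^2\ge0\qquad\text{for }x_1>0 .
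\]
It is bounded, vanishes on $\{x_1=0\}$, and is nonnegative on $\{x_1>0\}$ at $t=0$. The maximum principle (Lemma \ref{mp}) yields
\begin{equation}\label{ppos}
\partial_1\Delta F\ge0\qquad\text{for }x_1\ge0,\quad0\le t\le1 .
\end{equation}

\emph{Step 4: comparison of two noises.} Let $F_1,F_2$ correspond to $D_1<D_2$. Put $\bar F=(F_1+F_2)/2$ and $q=\partial_1(F_2-F_1)$. Subtracting the equations \eqref{HJ}, differentiating in $x_1$ and using \eqref{ppos}, we get
\[
\partial_tq+\nabla\bar F\cdot\nabla q+\bar F_{rr}\,q-\tfrac{D_1}2\Delta q=\tfrac{D_2-D_1}2\,\partial_1\Delta F_2\ge0\qquad\text{for }x_1>0 .
\]
The function $q$ vanishes at $t=0$ and on $\{x_1=0\}$. It is bounded because the first term of \eqref{square} does not depend on $D$. By Lemma \ref{mp}, $q\ge0$ for $x_1>0$. At $(t,x)=(1,ue_1)$ this is the claim.
\end{proof}

By \eqref{sign}, $u(\alpha,\cdot)$ is then nonincreasing. On $(0,D_c)$ it is analytic and goes from $\ell$ to $0$, so it is strictly decreasing there. This proves (a)$\Rightarrow$(b) in part 2 of Theorem \ref{main}. The implication (b)$\Rightarrow$(c) follows from $u(\alpha,0+)=\ell$.

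\subsection{The Role of $\alpha$: A Single Crossing Property}

\begin{prop}\label{mona}
Assume {\rm(A)} and {\rm(C)}. If $u\ge0$ and $J(u,\alpha,D)=0$, then $\partial_\alpha J(u,\alpha,D)<0$.
\end{prop}

\begin{proof}
Let $W(r)=r^NE(ur/D)e^{-r^2/2D}$, which does not depend on $\alpha$. The identity $(z^{N-1}\Lambda')'=z^{N-1}\Lambda$ gives
\[
(\log W)'=\frac{u}{D\,c(ur/D)}-\frac rD\quad\text{if }u>0,\qquad\quad
(\log W)'=\frac Nr-\frac rD\quad\text{if }u=0 .
\]
By \eqref{cprop}, $(\log W)'$ is strictly decreasing and strictly convex in both cases.

For $s>0$ let $r_-(s)<\ell<r_+(s)$ be the solutions of $\Phi(r)=s$, with $r_-(s)=0$ when $s\ge\Phi(0)$. Change variables to $s=\Phi(r)$ on each side of $\ell$. Since $W(0)=0$,
\[
J=\int_0^\infty e^{-\alpha s/D}\psi(s)\,ds,\qquad\psi(s)=W(r_+(s))-W(r_-(s)).
\]
The function $\psi$ is continuous, and positive for $s\ge\Phi(0)$. We claim that $\psi'(s)>0$ at every zero $s\in(0,\Phi(0))$.

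At such a zero, both $\Phi'$ and $(\log W)'$ have integral zero over $[r_-,r_+]$. The first is convex by (C), and the second is strictly convex. The trapezoidal rule overestimates the integral of a convex function, and $W(r_-)=W(r_+)$. Hence
\[
\Phi'(r_-)+\Phi'(r_+)\ge0,\qquad W'(r_-)+W'(r_+)>0 .
\]
Moreover $\Phi'(r_-)<0<\Phi'(r_+)$, and $W'(r_+)<0<W'(r_-)$ by strict concavity of $\log W$. Therefore
\[
\psi'(s)=\frac{W'(r_-)}{|\Phi'(r_-)|}-\frac{|W'(r_+)|}{\Phi'(r_+)}>0,
\]
as claimed. So $\psi$ has at most one positive zero. If $J=0$, it has exactly one, say $s_0$, and $(s-s_0)\psi(s)>0$ for all other $s>0$. Using $J=0$ once more,
\[
\partial_\alpha J=-\frac1D\int_0^\infty(s-s_0)\,e^{-\alpha s/D}\psi(s)\,ds<0 .\qedhere
\]
\end{proof}

We know that $\partial_uJ>0$ at the flock speed and that $\partial_DJ(0,\alpha,D_c)>0$. Implicit differentiation gives $\partial_\alpha u>0$ and $D_c'>0$. This proves (a)$\Rightarrow$(b) in part 3 of Theorem \ref{main}, together with the assertion on $D_c$.

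To see that (b)$\Rightarrow$(c), note that $u(\cdot,D)$ is continuous by \eqref{sign}. By (b) it is increasing wherever it is positive, so it is nondecreasing. It is then bounded by its limit $u_\infty(D)$.

\subsection{$D\to0$ Case: Necessity of the Conditions}

Both converse statements follow from the slope of the bifurcation curve at $D=0$. For the quartic potential this slope was computed in \cite{BCCD}.

\begin{lem}\label{slope}
Assume {\rm(A)} and $\lambda:=\Phi''(\ell)=\ell\gamma'(\ell)>0$. Then $u(\alpha,D)=\ell+\eta_*D+o(D)$ as $D\to0$, where
\[
\eta_*=-\frac12\Big(\frac{N-1}\ell+\frac{\Phi'''(\ell)}{\lambda(1+\alpha\lambda)}\Big).
\]
\end{lem}

\begin{proof}
Fix $\eta\in\R$ and put $w=\ell+\eta D$. Write $\partial_1\Phi(v)=\lambda(v_1-\ell)+R(v)$. By \eqref{ibp},
\begin{equation}\label{Rid}
(1+\alpha\lambda)\frac{H(w,\alpha,D)}D=-\alpha\lambda\eta-\frac\alpha D\int_{\R^N}Rf_{we_1}\,dv .
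\end{equation}
Taylor expansion of $\partial_1\Phi=(\gamma(|v|)-\gamma(\ell))v_1$ at $\ell e_1$ gives
\[
R(v)=\tfrac12\Phi'''(\ell)(v_1-\ell)^2+\frac\lambda{2\ell}\sum_{i\ge2}v_i^2+o(|v-\ell e_1|^2).
\]
Set $v=we_1+\sqrt D\,z$. The unnormalized density of $z$ is $\exp(-|z|^2/2-\alpha\Phi(v)/D)$. It is bounded by $e^{-|z|^2/2}$ and converges pointwise to $\exp(-|z|^2/2-\alpha\lambda z_1^2/2)$.

For $v$ in a small fixed neighborhood of $\ell e_1$ we have $|R|/D\le C(1+|z|^2)$, so dominated convergence applies there. The rest of $\R^N$ contributes at most $CD^{-1-N/2}e^{-\varepsilon/D}\int|R|e^{-\alpha\Phi}dv$ to the last term of \eqref{Rid}, for some $\varepsilon>0$ and small $D$. Consequently
\[
\frac1D\int_{\R^N}Rf_{we_1}\,dv\longrightarrow\frac{\Phi'''(\ell)}{2(1+\alpha\lambda)}+\frac{(N-1)\lambda}{2\ell}=-\lambda\eta_* .
\]
The right side of \eqref{Rid} thus tends to $\alpha\lambda(\eta_*-\eta)$. Since $\eta$ is arbitrary, \eqref{sign} gives the result.
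\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to prove (c)$\Rightarrow$(a) in parts 2 and 3. Assume (A), and suppose that (B) or (C) fails at a point, which we take as $\ell$. Then $\gamma''(\ell)<0$. Since $\gamma'\ge0$ everywhere, this forces $\gamma'(\ell)>0$. So Lemma \ref{slope} applies, with $\Phi'''(\ell)=2\gamma'(\ell)+\ell\gamma''(\ell)$.

If (B) fails at $\ell$, then
\[
\lim_{\alpha\to0}\eta_*=-\frac{(N+1)\gamma'(\ell)+\ell\gamma''(\ell)}{2\ell\gamma'(\ell)}>0 .
\]
Choosing first $\alpha$ and then $D$ small, we get $u(\alpha,D)>\ell$.

If (C) fails at $\ell$, then $\Phi'''(\ell)<0$, so $\eta_*>-(N-1)/(2\ell)$. On the other hand, the inequality $1-c^2-(N-1)c/z>0$ at $z=\ell u_\infty/D$ reads $u_\infty^2<\ell^2-(N-1)D$, for $D<\ell^2/N$. Hence $u_\infty\le\ell-(N-1)D/(2\ell)$, and $u(\alpha,D)>u_\infty(D)$ for small $D$.
\end{proof}

\subsection{Re-entrant Transitions}

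\begin{proof}[Proof of Proposition \ref{general}, part 2]
Let $\alpha=1$. For potentials as in the statement, Lemma \ref{one} and \eqref{chi} show that polarized states exist exactly when
\[
I_\Phi(D):=\int_0^\infty\Big(\frac{r^2}D-N\Big)r^{N-1}e^{-r^2/2D}e^{-\Phi/D}dr
=-\int_0^\infty\big(r^Ne^{-r^2/2D}\big)'e^{-\Phi/D}dr
\]
is positive. We first evaluate this integral on a step potential. Put $R_j=L^j$, $\varepsilon_j=4R_j^{2-N}$ and $S_j=\varepsilon_1+\dots+\varepsilon_j$, with $S_0=0$. Let $\Psi=+\infty$ on $[0,1)$ and $\Psi=\sum_{j=1}^k\varepsilon_j\mathbf 1_{\{r>R_j\}}$ on $[1,\infty)$. Then
\[
I_\Psi(D)=e^{-1/2D}-\sum_{j=1}^kT_j,\qquad
T_j=R_j^Ne^{-(R_j^2/2+S_{j-1})/D}\big(1-e^{-\varepsilon_j/D}\big).
\]
We have $0\le T_j\le4x_je^{-x_j/2}$ with $x_j=R_j^2/D$.

Let $L\to\infty$. If $D$ is a fixed odd power of $L$, each $x_j$ tends to $0$ or to $\infty$, so $I_\Psi(D)\to1$. If $D=L^{2j}$ with $1\le j\le k$, then $S_j/D\to0$ and $T_j\to4e^{-1/2}>1$, so $I_\Psi(D)$ is eventually negative. Fix $L$ so large that all $2k+1$ strict inequalities hold.

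The function $\Psi$ is an almost everywhere limit of smooth bounded functions $\Psi_n\ge0$ that are constant near $0$, vanish near $1$, and are nonincreasing on $[0,1]$ and nondecreasing on $[1,\infty)$. The potentials $\Phi_n=\Psi_n+(r^2-1)^2/n$ are admissible and satisfy $(r-1)\Phi_n'>0$ for $0<r\ne1$. By dominated convergence, the $2k+1$ inequalities hold for $\Phi_n$ when $n$ is large.
\end{proof}

\section{The Quartic Potential}\label{S:quartic}

In this section we prove Theorem \ref{quartic}. The law $\gamma=r^2$ satisfies (A), (B) and (C), so all of Theorem \ref{main} applies, with $\ell=1$. We write $n=N+2$.

\subsection{Bifurcation Curves}

The integrals $J$ and $Z$ extend continuously to $\alpha=0$. There $f_{ue_1}$ is Gaussian, and the mean of $\partial_1\Phi=(|v|^2-1)v_1$ is $u(u^2+nD-1)$. As this mean equals $uJ/(DZ)$,
\[
J(u,0,D)=DZ\,(u^2+nD-1)\qquad\text{for all }u\ge0 .
\]
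By \eqref{chi} and \eqref{sign}, it follows that $D_c(\alpha)\to1/n$ and $u(\alpha,D)\to u_0(D)$ as $\alpha\to0$. Since $D_c'>0$ and $D_c(\infty)=1/N$, the map $D_c$ is a bijection onto $(1/n,1/N)$. This gives part 2 of Theorem \ref{quartic}, apart from \eqref{acbounds}.

The monotonicity in part 3 is contained in Theorem \ref{main}, and the strict bounds follow from it and from the two limits. The functions $u(\alpha,\cdot)$, $u_0$ and $u_\infty$ are continuous on $[0,1/N]$, with value $1$ at $D=0$, and vanish for $D\ge1/N$. Dini's theorem shows that both limits are uniform. This proves part 3.

\subsection{The Critical Curve}

\paragraph{The differential equation.}
Let $D=D_c(\alpha)$ and $y=r^2-1$. Let $\mu_k$ be the mean of $y^k$ for the probability measure proportional to $r^{n-1}e^{-P/D}dr$. The equation $J(0,\alpha,D)=0$ says that $\mu_1=0$. We have
\[
P=\tfrac\alpha4y^2+\tfrac12y+\tfrac12,\qquad rP'=(1+y)(1+\alpha y).
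\]
Integrating the derivatives of $r^ne^{-P/D}$ and $r^nye^{-P/D}$ over $(0,\infty)$ gives $1+\alpha\mu_2=nD$ and $(1+\alpha)\mu_2+\alpha\mu_3=2D$. That is,
\[
\mu_2=\frac{nD-1}\alpha,\qquad\alpha\mu_3=1-ND-\mu_2 .
\]
Next, differentiate $\int_0^\infty y\,r^{n-1}e^{-P/D}dr=0$ along the critical curve:
\[
-\frac{\mu_3}{4D}+\frac{D_c'}{D^2}\Big(\frac{\alpha\mu_3}4+\frac{\mu_2}2\Big)=0 .
\]
Combining these relations,
\[
\sigma:=\frac{\alpha D_c'}{D_c}=\frac{\alpha\mu_3}{\alpha\mu_3+2\mu_2}=\frac{1-ND-\mu_2}{1-ND+\mu_2}=\frac{\alpha-a(D)}{\alpha+a(D)},
\]
which is \eqref{ode}. The right side decreases in $D\in(1/n,1/N)$. So for two solutions $D_1,D_2$ with values in this interval, $|\log(D_1/D_2)|$ is nonincreasing in $\alpha$. It tends to $0$ as $\alpha\to0$, which proves uniqueness.

\paragraph{Bounds on $\alpha_c$.}
Since $D_c'>0$ and $a(D_c)>0$, we have $0<\sigma<1$. This gives the lower bound in \eqref{acbounds}. Let a dot denote $\alpha\,d/d\alpha$. Differentiating the logarithm of the identity $\alpha/a(D_c)=(1+\sigma)/(1-\sigma)$, we find
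\begin{equation}\label{sigma}
\dot\sigma=\frac{1-\sigma^2}2\Big(1-\frac\sigma\delta\Big),\qquad
\delta:=\frac{(nD_c-1)(1-ND_c)}{2D_c}=N+1-\frac12\Big(nND_c+\frac1{D_c}\Big).
\end{equation}
Here $0<\delta\le\delta_*:=N+1-\sqrt{nN}$, so $\dot\sigma<0$ wherever $\sigma>\delta_*$. If $\sigma(\alpha_0)>\delta_*$ for some $\alpha_0$, then $\sigma>\delta_*$ on all of $(0,\alpha_0)$. This would force $\log D_c\to-\infty$ as $\alpha\to0$, which is false. Hence $\sigma\le\delta_*$, and
\[
\frac\alpha{a(D_c)}\le\frac{1+\delta_*}{1-\delta_*}=\frac{n-\sqrt{nN}}{\sqrt{nN}-N}=\sqrt{\frac nN}.
\]
This is the upper bound in \eqref{acbounds}.

\paragraph{Concavity.}
By \eqref{sigma},
\[
\frac{\alpha^2D_c''}{D_c}=\dot\sigma-\sigma(1-\sigma)=-\frac{(1-\sigma)^2}{2\delta}\,Y,
\qquad Y:=\frac{\sigma(1+\sigma)}{1-\sigma}-\delta .
\]
We must show that $Y>0$. Since $D_c>1/n$, we have $\dot\delta=\frac\sigma2(1/D_c-nND_c)<\sigma$. Wherever $Y\le0$ we have $\dot\sigma\ge\sigma(1-\sigma)$, and so
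\[
\dot Y=\frac{1+2\sigma-\sigma^2}{(1-\sigma)^2}\,\dot\sigma-\dot\delta>\sigma\,\frac{1+2\sigma-\sigma^2}{1-\sigma}-\sigma>0 .
\]
If $Y(\alpha_0)\le0$, then $Y$ is therefore negative and increasing on $(0,\alpha_0)$, and has a negative limit at $0$. This contradicts $Y>-\delta$, because $\delta\to0$ as $\alpha\to0$. Hence $D_c''<0$, and Theorem \ref{quartic} is proved. \qed

\section{Conclusion}\label{S:concl}

Uniqueness of the speed of the flock, its decrease with the noise and its increase with self-propulsion are governed by the radial monotonicity of $\Phi'/r$, $\Delta\Phi$ and $\Phi''$, respectively. Only the second condition depends on the dimension. For the quartic potential, the bifurcation curves form an ordered family running from the weak propulsion curve $u_0$ to the Vicsek curve $u_\infty$. The ordered phase is a convex region of the $(\alpha,D)$ plane, bounded by the solution of \eqref{ode}.

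Some questions remain. Our necessity statements concern all cruise speeds at once, and for one fixed $\ell$ weaker conditions may suffice. We do not know whether the quartic bifurcation curves are concave in $D$. Finally, like the main theorem of \cite{BCCD}, our results concern spatially homogeneous states. They do not decide whether $D_c(\alpha)$ remains the threshold for every $\alpha$ once transport in space is included.

\appendix
\section{Two auxiliary facts}\label{S:app}

\paragraph{Proof of \eqref{cprop}.}
The numbers $c(z)$ and $c'(z)$ are the mean and the variance of $\omega_1$ under the probability measure proportional to $e^{z\omega_1}d\omega$. So $c(0)=0$, $c'>0$, and $0<c<1$ for $z>0$. The equation for $c'$ follows from $\Lambda''+\frac{N-1}z\Lambda'=\Lambda$. It gives $c=z/N-z^3/(N^2(N+2))+O(z^5)$, so $c''<0$ for small $z>0$.

Suppose that $c''$ has a first positive zero $z_0$. Then $c'''(z_0)\ge0$, and $(c/z)'<0$ at $z_0$ by strict concavity on $(0,z_0)$. Differentiate the equation for $c'$ twice and use $(c/z)''=c''/z-\frac2z(c/z)'$. At $z_0$ this gives
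\[
c'''=-2(c')^2+\frac{2(N-1)}{z}\Big(\frac cz\Big)'<0,
\]
a contradiction. \qed

\begin{lem}\label{mp}
Let $p$ be bounded and continuous on $[0,1]\times\{x_1\ge0\}$, and smooth for $t>0$ and $x_1>0$. Suppose that there
\[
\partial_tp+b\cdot\nabla p+gp-\nu\Delta p\ge0,
\]
with $\nu>0$, $|b|\le C(1+|x|)$ and $|g|\le C$. If $p\ge0$ at $t=0$ and on $\{x_1=0\}$, then $p\ge0$.
\end{lem}

\begin{proof}
For large $M$, the function $\varphi=e^{Mt}(1+|x|^2)$ satisfies the differential inequality strictly, and so does $p+\varepsilon\varphi$ for $\varepsilon>0$. The latter function is positive at $t=0$, on $\{x_1=0\}$, and for large $|x|$. At a zero with smallest $t$, its time derivative would be nonpositive, its gradient zero and its Laplacian nonnegative. This contradicts the strict inequality. Hence $p+\varepsilon\varphi>0$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
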